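\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Maximizing Alternating Paths via Biased Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen, Clemen and Noel showed that a red/blue graph on $n$ vertices has at most $k^k(k+1)^{k+1}(2k+1)^{-2k-1}n^{2k+2}$ alternating walks of length $2k+1$ that begin with a red edge. We give a short elementary proof, which compares a degree-biased random walk with its reversal using the AM--GM inequality. The same method gives the sharp bound for alternating paths of every length at every red edge density.
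\end{abstract}

\section{Introduction}

An \emph{edge-coloured graph} is a finite simple graph in which each edge is either red or blue. The \emph{semi-inducibility problem} of Basit, Granet, Horsley, K\"undgen and Staden~\cite{Basit} is to decide how often a fixed edge-coloured graph $H$ can appear in an edge-coloured graph $G$ of given order. We consider it for the \emph{alternating path} $P_\ell^A$, whose $\ell$ edges are coloured red, blue, red, and so on, in this order.

Appearances of $H$ are counted by \emph{homomorphisms}, that is, maps $V(H)\to V(G)$ sending red edges to red edges and blue edges to blue edges. Write $\hom(H,G)$ for their number and, if $G$ has $n$ vertices, put
\[t(H,G):=\hom(H,G)/n^{|V(H)|}.\]
Basit et al.\ dealt with paths of even length and asked about odd length. Their question was answered by Chen, Clemen and Noel.

\begin{thm}[Basit et al.~{\cite[Theorem~1.3]{Basit}}]
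\label{thm:even}
If $G$ is an edge-coloured graph and $k\geq1$, then $t(P_{2k}^A,G)\leq 4^{-k}$.
\end{thm}

\begin{thm}[Chen, Clemen and Noel~{\cite[Theorem~1.2]{CCN}}]
\label{thm:odd}
If $G$ is an edge-coloured graph and $k\geq1$, then
\[t(P_{2k+1}^A,G)\leq \frac{k^k(k+1)^{k+1}}{(2k+1)^{2k+1}}.\]
\end{thm}

Short proofs of Theorem~\ref{thm:odd} are known for $k=1$~\cite{CCN,BLMPV}, but the only proof for all $k$ that we know of is the original one. It uses entropy to compare the path with a large auxiliary forest. The forest is specified by three integer sequences, which were found by linear programming, depend on $k$ modulo $4$, and are checked case by case in an appendix.

The purpose of this paper is to give a simpler proof. It uses neither entropy nor an auxiliary graph, and it treats all $k$ alike. Its only tools are the AM--GM and Jensen inequalities, and its parameters come from a one-line recurrence. With a little more notation, the argument also proves the following stronger statement.

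\begin{thm}
\label{thm:density}
If $G$ is an edge-coloured graph with $n$ vertices and $\rho n^2/2$ red edges, then, for all $\ell\geq1$,
\[t(P_\ell^A,G)\leq \rho^{\lceil \ell/2\rceil}(1-\rho)^{\lfloor \ell/2\rfloor}.\]
\end{thm}

Colourings of $K_n$ in which all red degrees are $(\rho+o(1))n$ show that this is asymptotically sharp for every $\rho$. Maximizing over $\rho$ gives back Theorems~\ref{thm:even} and~\ref{thm:odd}. The case $\ell=3$ is due to Balogh, Lidick\'y, Mubayi, Pfender and Volec~\cite[Theorem~1.1]{BLMPV}; we are not aware of an earlier proof for $\ell\geq4$.

Section~\ref{sec:warmup} reduces Theorem~\ref{thm:odd} to a lemma about random walks and, as a warm-up, proves the lemma when $\rho\leq1/2$. Section~\ref{sec:biased} finishes the proof. Theorem~\ref{thm:density} is proved separately in Section~\ref{sec:density}, and Section~\ref{sec:conclusion} contains some closing remarks.

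\begin{rem}
Two ideas are borrowed. The first is to generate a walk from both ends, so that each inner vertex contributes a product of two complementary degrees. This underlies the bound of Sah, Sawhney and Zhao~\cite{SSZ} on walks in tournaments, and our warm-up is an entropy-free version of the proof by Dong and \'Slusarczyk in the appendix of~\cite{SSZ}. The second is to weight the neighbours of a vertex by their blue degrees, which is the effect of the pendant two-edge paths in~\cite{CCN}. Inserting positive weights into such an estimate is also familiar from the Schur test. The new ingredient is the sequence of fractional powers of the blue degree in Definition~\ref{defn:weights}.
\end{rem}

\section{Key Lemma and Warm-Up}
\label{sec:warmup}

Fix $k\geq1$ and an edge-coloured graph $G$ with $\rho n^2/2$ red edges on a set $V$ of $n$ vertices. From now on we regard every pair that is not a red edge as blue, including the loops $vv$. This can only increase the number of homomorphisms. The red and blue neighbourhoods $N_R(v)$ and $N_B(v)$ now partition $V$, and their sizes satisfy $d_R(v)+d_B(v)=n$ and $d_B(v)\geq1$. Set
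\[p:=\max\{\rho,1/2\}\qquad\text{and}\qquad q:=1-p>0.\]

Let $\mathcal W$ be the set of homomorphisms from $P_{2k+1}^A$ to $G$, viewed as walks. We may assume that it is non-empty. We label the vertices of a walk $\gamma\in\mathcal W$ as
\[\gamma=(y_k,x_0,y_{k-1},x_1,\dots,y_0,x_k).\]
Thus, the steps $y_{k-i}\to x_i$ are red, the steps $x_i\to y_{k-1-i}$ are blue, and the inner vertices are those with index less than $k$. The reversed walk $\overline\gamma$ also lies in $\mathcal W$, and it is obtained by exchanging the letters $x$ and $y$.

\begin{lem}
\label{lem:key}
Let $M:=p^{k+1}q^kn^{2k+2}$. There is a function $Q:\mathcal W\to[0,1]$ such that $\sum_{\gamma}Q(\gamma)\leq1$ and $Q(\gamma)Q(\overline\gamma)\geq M^{-2}$ for every $\gamma\in\mathcal W$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Reversal permutes $\mathcal W$, so Lemma~\ref{lem:key} gives
\begin{equation}
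\label{eq:count}
\frac{|\mathcal W|}{M}\leq\sum_{\gamma\in\mathcal W}\sqrt{Q(\gamma)Q(\overline\gamma)}\leq\sum_{\gamma\in\mathcal W}\frac{Q(\gamma)+Q(\overline\gamma)}{2}\leq1.
\end{equation}
Hence $t(P_{2k+1}^A,G)\leq p^{k+1}(1-p)^k$, which is largest when $p=\frac{k+1}{2k+1}$.
\end{proof}

We will take $Q(\gamma)$ to be the probability that a certain random walk equals $\gamma$. If the walk reaches a vertex with no neighbour of the required colour, it is abandoned. The condition $\sum_\gamma Q(\gamma)\leq 1$ is then automatic.

\begin{proof}[Proof of Lemma~\ref{lem:key} when $\rho\leq1/2$]
Choose $(y_k,x_0)$ uniformly from the $\rho n^2$ ordered red pairs. Then repeatedly step to a uniformly random neighbour of the required colour. This gives
\[Q(\gamma)=\frac{1}{\rho n^2}\prod_{i=0}^{k-1}\frac{1}{d_B(x_i)\,d_R(y_i)}.\]
In $Q(\gamma)Q(\overline\gamma)$, each of the $2k$ inner vertices $v$ contributes $1/(d_R(v)d_B(v))\geq4/n^2$. Since $\rho\leq p=q=1/2$, the product is at least $(pn^2)^{-2}(pqn^2)^{-2k}=M^{-2}$.
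\end{proof}

When $\rho>1/2$, the inequality $d_R(v)d_B(v)\leq pqn^2$ can fail. We will see that it holds up to a factor which is a power of the normalized blue degree of $v$. To cancel this factor, we make the walk more likely to step onto vertices of large blue degree.

\section{The Biased Walk}
\label{sec:biased}

Assume that $\rho\geq1/2$, so that the average red and blue degrees are $pn$ and $qn$.

\begin{defn}
\label{defn:weights}
Let $\kappa:=q/p\in(0,1]$ and $w(v):=d_B(v)/(qn)$. Thus, $w$ is positive and has average $1$. For $i\geq0$, let $g_i(v):=w(v)^{s_i}$, where
\[s_0:=0\qquad\text{and}\qquad s_{i+1}:=1-\kappa-\kappa s_i.\]
Finally, put
\[R_i(v):=\sum_{u\in N_R(v)}g_i(u),\qquad B_i(v):=\sum_{u\in N_B(v)}g_i(u)^\kappa,\qquad Z_i:=\sum_{u\in V}d_R(u)g_i(u).\]
\end{defn}

If $0\leq s_i\leq1-\kappa$, then $(1-\kappa)^2\leq s_{i+1}\leq1-\kappa$. So every $s_i$ lies in $[0,1]$. The recurrence says precisely that
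\begin{equation}
\label{eq:recurrence}
g_0=1\qquad\text{and}\qquad g_{i+1}\,g_i^{\kappa}=w^{1-\kappa}.
\end{equation}

\begin{lem}
\label{lem:local}
For all $i\geq0$ and $v\in V$,
\[Z_i\leq pn^2\qquad\text{and}\qquad R_i(v)B_i(v)\leq pqn^2\,w(v)^{1-\kappa}.\]
\end{lem}

\begin{proof}
The weighted AM--GM inequality gives
\begin{equation}
\label{eq:tangent}
g_i\leq(1-s_i)+s_iw.
\end{equation}
We have $\sum_ud_R(u)=pn^2$ and, by concavity of $z\mapsto z(n-z)$,
\begin{equation}
\label{eq:variance}
\sum_{u\in V}d_R(u)w(u)=\frac{1}{qn}\sum_{u\in V}d_R(u)\bigl(n-d_R(u)\bigr)\leq\frac{n\cdot pn\cdot qn}{qn}=pn^2.
\end{equation}
Multiplying \eqref{eq:tangent} by $d_R$ and summing over $V$ therefore gives $Z_i\leq pn^2$.

Next, let $a$ and $b$ be the sums of $g_i$ over $N_R(v)$ and $N_B(v)$, respectively. Summing \eqref{eq:tangent} over $V$ shows that $a+b\leq n$. Now $R_i(v)=a$ and, by concavity of $z\mapsto z^\kappa$, we have $B_i(v)\leq d_B(v)^{1-\kappa}b^\kappa$. So, by the weighted AM--GM inequality again,
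\[\frac{R_i(v)B_i(v)}{pqn^2\,w(v)^{1-\kappa}}\leq\frac{a}{pn}\left(\frac{b}{qn}\right)^{\kappa}=\left[\left(\frac{a}{pn}\right)^{p}\left(\frac{b}{qn}\right)^{q}\right]^{1/p}\leq\left(\frac{a+b}{n}\right)^{1/p}\leq1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key} when $\rho\geq1/2$]
Choose the ordered red pair $(y_k,x_0)$ with probability $g_k(x_0)/Z_k$. Continue the walk according to the following rules, for $0\leq i<k$:
\begin{itemize}
\item from $x_i$, step to $u\in N_B(x_i)$ with probability $g_i(u)^\kappa/B_i(x_i)$;
\item from $y_i$, step to $u\in N_R(y_i)$ with probability $g_i(u)/R_i(y_i)$.
\end{itemize}
The vertex $x_i$ is entered from $y_{k-i}$ and the vertex $y_i$ is entered from $x_{k-1-i}$. The last vertex has weight $g_0(x_k)=1$. Therefore
\[Q(\gamma)=\frac{1}{Z_k}\prod_{i=0}^{k-1}\frac{g_{k-i}(x_i)}{B_i(x_i)}\cdot\frac{g_{k-1-i}(y_i)^\kappa}{R_i(y_i)},\]
and $Q(\overline\gamma)$ is the same expression with $x$ and $y$ exchanged. In their product, an inner vertex $v$ with index $i$ contributes
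\begin{equation}
\label{eq:inner}
\frac{g_{k-i}(v)\,g_{k-1-i}(v)^\kappa}{R_i(v)B_i(v)}=\frac{w(v)^{1-\kappa}}{R_i(v)B_i(v)}\geq\frac{1}{pqn^2},
\end{equation}
by \eqref{eq:recurrence} and Lemma~\ref{lem:local}. As $Z_k\leq pn^2$, we get $Q(\gamma)Q(\overline\gamma)\geq(pn^2)^{-2}(pqn^2)^{-2k}=M^{-2}$.
\end{proof}

The proof of Theorem~\ref{thm:odd} is now complete.

\section{All Lengths and All Densities}
\label{sec:density}

For a general alternating path, we run the biased walk once from each end. The one new feature is that an end edge may be blue.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Suppose first that $\rho\geq1/2$, and keep the notation of Section~\ref{sec:biased}. Let $P=v_0\cdots v_\ell$ be an alternating path, starting with either colour, which has $e_R$ red and $e_B$ blue edges. We show that
\begin{equation}
\label{eq:general}
t(P,G)\leq p^{e_R}q^{e_B}.
\end{equation}

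Let $m(j)$ be the number of blue edges on the longest subpath that starts at $v_j$ with a red edge, where $m(j)=0$ if $v_j$ is on no red edge. If an inner vertex $v_j$ has red neighbour $v_a$ and blue neighbour $v_b$, then $m(a)=m(b)+1$. For adjacent $v_i$ and $v_j$, let $h_{i,j}:=g_{m(i)}$ if $v_iv_j$ is red and $h_{i,j}:=g_{m(i)}^\kappa$ if it is blue.

Generate a homomorphism $\gamma=(u_0,\dots,u_\ell)$ as follows. Choose an ordered pair $(u_0,u_1)$ of the required colour with probability $h_{0,1}(u_1)/(Z\,h_{1,0}(u_0))$, where $Z$ is the normalizing constant. For $1\leq j<\ell$, choose $u_{j+1}$ among the neighbours of $u_j$ of the required colour, with probability proportional to $h_{j,j+1}(u_{j+1})$. Let $Q(\gamma)$ be the probability of obtaining $\gamma$. Define $Q'(\gamma)$ and $Z'$ in the same way, starting from the other end of $P$.

In $Q(\gamma)Q'(\gamma)$, the factors at $u_0$ cancel, as do those at $u_\ell$. With $a$ and $b$ as above, an inner vertex $u_j$ contributes
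\[\frac{g_{m(a)}(u_j)\,g_{m(b)}(u_j)^\kappa}{R_{m(j)}(u_j)B_{m(j)}(u_j)}\geq\frac{1}{pqn^2},\]
just as in \eqref{eq:inner}. Summing $\sqrt{Q(\gamma)Q'(\gamma)}$ as in \eqref{eq:count}, we obtain
\begin{equation}
\label{eq:ends}
\hom(P,G)\leq\sqrt{ZZ'}\,(pqn^2)^{(\ell-1)/2}.
\end{equation}
If $v_0v_1$ is red, then $m(1)=0$, so $Z=Z_{m(0)}\leq pn^2$. If it is blue, then $m(0)=0$, so
\[Z=\sum_{u\in V}d_B(u)g_{m(1)}(u)^{-\kappa}=qn\sum_{u\in V}w(u)^{1-\kappa s_{m(1)}}\leq qn^2\]
by concavity, since the last exponent lies in $[0,1]$. The same reasoning bounds $Z'$. When these bounds are inserted into \eqref{eq:ends}, each red edge of $P$ receives a factor $\sqrt p$ from each of its two vertices, and each blue edge likewise receives two factors $\sqrt q$. The power of $n$ is $\ell+1$. This proves \eqref{eq:general}.

Now suppose that $\rho<1/2$. Replace each vertex of $G$ by $N$ copies, with every pair inheriting its colour; this preserves all homomorphism densities. Recolour the $nN$ loops red, which changes the density of red pairs and that of $P_\ell^A$ by at most $\ell/(nN)$. Then exchange the two colours in both the host and the path. For large $N$, the new host has blue loops and red density at least $1/2$, so \eqref{eq:general} applies to it. Letting $N\to\infty$ gives the theorem.
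\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The proof also shows that nearly extremal colourings for Theorem~\ref{thm:odd} are nearly regular. Let $\sigma^2$ be the variance of $d_R(v)/n$ for a uniformly random vertex $v$. The sum in \eqref{eq:variance} is exactly $(p-\sigma^2/q)n^2$, and $s_k\geq(1-\kappa)^2$. So, for $\rho>1/2$,
\[t(P_{2k+1}^A,G)\leq (pq)^k\,\frac{Z_k}{n^2}\leq(pq)^k\left(p-\frac{(1-\kappa)^2\sigma^2}{q}\right).\]
Along any sequence of colourings that approaches the bound of Theorem~\ref{thm:odd}, we must therefore have $\rho\to\frac{k+1}{2k+1}$ and $\sigma\to0$.

Chen, Clemen and Noel~\cite{CCN} also ask about other edge-coloured trees and about alternating paths with more than two colours. A tree can be grown at random from any of its leaves, and the AM--GM inequality can combine the resulting distributions. We do not know for which trees there are weights that play the role of the functions $g_i$.

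\begin{thebibliography}{9}

\bibitem{BLMPV}
J.~Balogh, B.~Lidick\'y, D.~Mubayi, F.~Pfender, and J.~Volec.
\newblock Semi-inducibility of some small graphs.
\newblock E-print arXiv:2601.03433, 2026.

\bibitem{Basit}
A.~Basit, B.~Granet, D.~Horsley, A.~K\"undgen, and K.~Staden.
\newblock The semi-inducibility problem.
\newblock E-print arXiv:2501.09842, 2025.

\bibitem{CCN}
H.~Chen, F.~C. Clemen, and J.~A. Noel.
\newblock Maximizing alternating paths via entropy.
\newblock E-print arXiv:2505.03903, 2025.

\bibitem{SSZ}
A.~Sah, M.~Sawhney, and Y.~Zhao.
\newblock Paths of given length in tournaments.
\newblock With an appendix by D.~Dong and T.~\'Slusarczyk.
\newblock E-print arXiv:2012.00262.

\end{thebibliography}

\end{document}
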